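\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}

\title{Tait colorings, and a non-vanishing theorem\\ for spin networks}
\author{Claude}
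\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The four-color theorem is equivalent to the statement that every bridgeless planar trivalent graph has non-zero Penrose evaluation in spin $1$. We prove that every bridgeless trivalent graph, planar or not, has non-zero evaluation in spin $n$ for a set of integers $n$ with bounded gaps. More generally, an $\SU(2)$ spin network has a non-zero dilation if and only if its labels satisfy the polygon inequalities across every edge cut. The proof uses logarithmic de Rham complexes on a configuration space. It does not bound the first non-vanishing spin, so it does not give a new proof of the four-color theorem.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Statement of results}

In this paper a \emph{web} is a finite trivalent graph. We allow loops, multiple edges, and components that are circles without vertices. A \emph{bridge} is an edge, other than a circle, whose deletion separates its two endpoints. A \emph{Tait coloring} assigns one of three colors to each edge so that all three colors occur at every vertex. The four-color theorem \cite{AH} is equivalent to the existence of a Tait coloring for every bridgeless planar web.

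Following Penrose \cite{Penrose}, place the spin-$n$ representation of $\SO(3)$ on every edge of a web $K$ and an invariant trilinear form at every vertex, and contract along the edges. The result is a rational number $\ev{K,2n}$, defined up to sign, which we call the \emph{evaluation of $K$ in spin $n$}. (The normalization is given in section~\ref{sec:networks}.) Up to a non-zero factor, the evaluation in spin $1$ is a signed count of Tait colorings, and for a planar web all the signs agree. So the four-color theorem says that $\ev{K,2}\ne0$ when $K$ is planar and bridgeless. Without planarity this is false, as the Petersen graph shows. We will prove that planarity is not needed if the spin is allowed to vary.

\begin{theorem}\label{thm:main}
A web $K$ has $\ev{K,2n}=0$ for all $n\ge1$ if and only if it has a bridge. If it has no bridge, then there is an integer $r$ such that any $r$ consecutive positive integers include an $n$ with $\ev{K,2n}\neq0$.
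\end{theorem}

The model for this statement is a theorem of Kronheimer and Mrowka \cite{KM}: the instanton homology $J^\sharp(K)$ of a web in $\R^3$ vanishes exactly when some embedded sphere meets $K$ transversely in a single point. They proposed to reach the four-color theorem by comparing the dimension of $J^\sharp(K)$ with the number of Tait colorings. Later they constructed variants whose rank is the Tait count of a planar web \cite{KM-deformation,KM-SU3}, but the proof of non-vanishing does not carry over to these. Theorem~\ref{thm:main} makes a different compromise. It is a non-vanishing theorem for the Penrose evaluation itself, with a short proof that uses no case analysis, but it gives up control of the spin.

The theorem also bears on the \emph{volume conjecture for classical spin networks} of Garoufalidis and van der Veen \cite{GV}. For a web without circle components, they multiply $\ev{K,2n}$ by a ratio of factorials to obtain an integer $\ev{K,2n}^S$, the \emph{standard evaluation}, and define the \emph{spectral radius}
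\[
   \rho(K)=\limsup_{n\to\infty}\bigl|\ev{K,2n}^S\bigr|^{1/n}.
\]
The conjecture, in the form given in \cite[Conjecture~1]{Abdesselam}, is that $\rho(K)=3^{3|V|/2}$ for every bridgeless $K$ with vertex set $V$. Abdesselam \cite{Abdesselam} proved that this number is an upper bound, and that it is attained by the prisms. Costantino and March\'e \cite{CM} obtained asymptotic formulae under non-degeneracy hypotheses. These results leave open the possibility that the sequence is eventually zero for some bridgeless graph. Since a non-zero integer has absolute value at least $1$, Theorem~\ref{thm:main} gives a lower bound in all cases.

\begin{corollary}\label{cor:radius}
If $K$ has no bridge and no circle component, then $\rho(K)\ge1$.
\end{corollary}

We do not prove that $\rho(K)$ has the conjectured value.

\subsection{General labelings}

An \emph{admissible labeling} of $K$ is a function $c$ from the edges to the non-negative integers such that the three labels at each vertex have even sum and satisfy the triangle inequalities. The label $a$ stands for the irreducible representation of $\SU(2)$ of dimension $a+1$. The pair $(K,c)$ is a \emph{spin network}, and it has an evaluation $\ev{K,c}$. Up to normalization, these numbers include the $6j$, $9j$ and all higher recoupling symbols.

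For a set $W$ of vertices, let $\delta(W)$ be the set of edges with exactly one end in $W$. We say that $c$ satisfies the \emph{cut inequalities} if
\begin{equation}\label{eq:cut}
   c(e)\le\sum_{e'\in\delta(W)\setminus\{e\}}c(e')
   \qquad\text{for all $W$ and all $e\in\delta(W)$.}
\end{equation}
It is elementary that the evaluation is zero if one of these fails. There are other zeros, some caused by symmetry and some apparently accidental. The next theorem says that only the cut inequalities can force a whole ray of labelings to evaluate to zero.

\begin{theorem}\label{thm:general}
For a spin network $(K,c)$, the following are equivalent.
\begin{enumerate}
\item[(a)] The labeling $c$ satisfies the cut inequalities.
\item[(b)] $\ev{K,nc}\ne0$ for some $n\ge1$.
\item[(c)] There is an integer $r$ such that any $r$ consecutive positive integers include an $n$ with $\ev{K,nc}\ne0$.
\item[(d)] There is an integer $q\ge1$ such that $\ev{K,qnc}\ne0$ for all $n$ outside a set of density zero.
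\end{enumerate}
\end{theorem}

The constant labeling $c=2$ satisfies \eqref{eq:cut} exactly when no $\delta(W)$ is a single edge. So Theorem~\ref{thm:main} is a special case.

The inequalities \eqref{eq:cut} are those of Seymour's theorem on sums of circuits \cite{Seymour}, and Theorem~\ref{thm:general} strengthens that theorem for trivalent graphs (section~\ref{sec:circuits}). The proof also applies to vertices of any valence that carry products of brackets (Theorem~\ref{thm:diagram}). In addition, it gives a non-vanishing theorem for the quantum invariants of knotted webs at roots of unity (Theorem~\ref{thm:roots}).

\subsection{Remarks about the proof of Theorem~\ref{thm:general}}

Up to a positive factor, $\ev{K,nc}$ is a moment $I_n=\int F^n$ of a complex-valued polynomial $F$ on a product of copies of $\SU(2)$. The difficulty is cancellation. Stationary phase does not easily exclude it, because the critical set may be degenerate and different critical points may have the same critical value. We work from the other end of the sequence, where $I_0=1$. We show that there is a recurrence
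\[
   p_0(n)I_n+p_1(n)I_{n+1}+\dots+p_r(n)I_{n+r}=0,\qquad n\ge0,
\]
with polynomial coefficients, in which \emph{every root of $p_0$ is negative}. A run of $r$ zeros would then propagate down to $I_0$. That some recurrence exists is known from \cite{GV}. The point here is the location of the roots of $p_0$, together with the validity of the recurrence down to $n=0$.

To locate the roots, we write $I_n$ as a period $\int f^n\omega$ on the Fulton--MacPherson space of configurations of the half-edges of $K$ in $\PP^1$. We prove that a recurrence of this type exists whenever $\omega$ has no pole along any divisor on which $f$ vanishes. On the Fulton--MacPherson space, that condition turns out to be exactly \eqref{eq:cut}.

The closest earlier result of this kind is the theorem of Duistermaat and van der Kallen \cite{DvdK}: a Laurent polynomial whose Newton polytope contains the origin has a positive power with non-zero constant term. The idea of controlling all the moments by the behavior of the volume form near $f=0$, on a resolution of singularities, is theirs. There is no general non-abelian version to which we could appeal, since Mathieu's conjectured extension fails already for $\SU(2)$, as Long has shown \cite{Long}. In place of the analytic continuation in \cite{DvdK}, we adapt the method by which Kashiwara \cite{Kashiwara} and Lichtin \cite{Lichtin} bound the roots of a Bernstein--Sato polynomial. The description of twisted de Rham cohomology as a module over difference operators follows Loeser and Sabbah \cite{LS}.

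\subsection{Outline of the paper}

Section~\ref{sec:prelim} defines the evaluation and proves that the cut inequalities are necessary. Section~\ref{sec:moments} establishes the recurrence for a general period and makes no reference to graphs. Theorem~\ref{thm:general} is proved in section~\ref{sec:proof}. Section~\ref{sec:further} gives two consequences and some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spin networks}\label{sec:networks}

For $z=(z_0,z_1)$ and $w=(w_0,w_1)$ in $\C^2$, put
\[
   [z,w]=z_0w_1-z_1w_0,\qquad Jz=(-\bar z_1,\bar z_0).
\]
The bracket is invariant under $\SU(2)$, the map $J$ commutes with $\SU(2)$, and $[z,Jz]=|z|^2$. Let $V_a$ be the space of homogeneous polynomials of degree $a$ on $\C^2$. We write $dz$ for the invariant probability measure on $S^3\subset\C^2$. The integral of a monomial in $z$ and $\bar z$ is zero except in the cases
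\begin{equation}\label{eq:monomial}
   \int_{S^3}|z_0|^{2i}|z_1|^{2j}\,dz=\frac{i!\,j!}{(i+j+1)!}.
\end{equation}
The formula
\begin{equation}\label{eq:pairing}
   (P,Q)=(a+1)\int_{S^3}P(z)\,Q(Jz)\,dz
\end{equation}
therefore defines the unique invariant bilinear form on $V_a$ with $(z_0^a,z_1^a)=1$.

Let $(K,c)$ be a spin network with edge set $E$. Each edge $e$ has two half-edges $e^+$ and $e^-$, both with label $c(e)$. Let $H$ be the set of half-edges, and fix an ordering of $H$. If $h,h',h''$ are the three half-edges at a vertex, put
\[
   k(h,h')=\tfrac12\bigl(c(h)+c(h')-c(h'')\bigr).
\]
This is a non-negative integer because $c$ is admissible. A circle $e$ is also given two formal half-edges, and we put $k(e^+,e^-)=c(e)$. For all other pairs we put $k(h,h')=0$. With one variable $z_h\in\C^2$ for each half-edge, the polynomial
\begin{equation}\label{eq:F}
   F=\prod_{h<h'}[z_h,z_{h'}]^{k(h,h')}\ \in\ \bigotimes_{h\in H}V_{c(h)}
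\end{equation}
is the product of the standard invariant tensors at the vertices and on the circles.

\begin{definition}
The \emph{evaluation} $\ev{K,c}$ is the number obtained from $F$ by applying the form \eqref{eq:pairing} to the factors $e^+$ and $e^-$, for every edge $e$.
\end{definition}

The choices of ordering affect only the sign. Up to sign, this is Penrose's evaluation with idempotent symmetrizers on the edges. Its relation to products of brackets is classical; see \cite{Abdesselam}. The standard evaluation is $\ev{K,c}$ multiplied by $\pm\prod_e c(e)!\big/\prod_{h<h'}k(h,h')!$.

Replacing $c$ by $nc$ replaces $F$ by $F^n$. So
\begin{equation}\label{eq:ev-I}
   \ev{K,nc}=I_n\cdot\prod_{e\in E}\bigl(nc(e)+1\bigr),
\end{equation}
where
\begin{equation}\label{eq:I}
   I_n=\int_{(S^3)^E}F^n\,\prod_{e}dz_e,
   \qquad z_{e^+}=z_e,\quad z_{e^-}=Jz_e.
\end{equation}
Integral formulae of this sort are standard; see for example \cite{CM}. The numbers $I_n$ are rational by \eqref{eq:monomial}, and $I_0=1$.

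\paragraph{Example: spin one.}
The representation $V_2$ is $\C^3$. The form \eqref{eq:pairing} is a multiple of the dot product, and the tensor at a vertex is a multiple of the determinant. Expanding in an orthonormal basis shows that $\ev{K,2}$ is a non-zero multiple of a sum of terms $\pm1$, one for each Tait coloring. Penrose showed that these terms are all equal when $K$ is planar \cite{Penrose}.

\paragraph{Example: the graph $K_{3,3}$.}
In spin $n$, the form on an edge is symmetric, and a transposition multiplies the tensor at a vertex by $(-1)^n$. The automorphism of $K_{3,3}$ that exchanges two vertices on one side acts by a transposition at each of the three vertices on the other side. Hence $\ev{K_{3,3},2n}=0$ for all odd $n$. So we cannot always take $r=1$ or $q=1$ in Theorem~\ref{thm:general}.

\subsection{Bracket diagrams}

The integral \eqref{eq:I} does not need the graph to be trivalent.

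\begin{definition}
A \emph{bracket diagram} is a non-empty finite set $H$, partitioned into pairs $e=\{e^+,e^-\}$ called edges, together with non-negative integers $k(h,h')=k(h',h)$ for $h\neq h'$. We require that
\[
   c(h)=\sum_{h'\ne h}k(h,h')
\]
take the same value $c(e)$ on the two halves of each edge $e$.
\end{definition}

Every non-empty spin network gives a bracket diagram. For any bracket diagram we define $F$ and $I_n$ by \eqref{eq:F} and \eqref{eq:I}. For disjoint subsets $S,S'\subset H$, let $k(S,S')$ be the sum of $k(h,h')$ over $h\in S$ and $h'\in S'$, and put
\[
   k(\partial S)=k(S,H\setminus S).
\]
We say that $S$ \emph{splits} an edge if it contains exactly one of its halves.

\begin{definition}
A bracket diagram is \emph{balanced} if $c(e)\le k(\partial S)$ whenever $S$ splits the edge $e$ and no other edge.
\end{definition}

\begin{lemma}\label{lem:necessary}
If a bracket diagram is not balanced, then $I_n=0$ for all $n\ge1$.
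\end{lemma}

\begin{proof}
Suppose that $S$ splits only $e$, and that $c(e)>k(\partial S)$. Let $h$ be the half of $e$ in $S$. Then $S'=S\setminus\{h\}$ is a union of edges, and
\[
   k(\{h\},S')-k(S',H\setminus S)=c(e)-k(\partial S)>0.
\]
Let $G$ be the product of those factors of $F$ that involve a half-edge of $S'$. Integrate $G^n$ over the variables belonging to the edges in $S'$, regarding the $z_g$ with $g\notin S'$ as independent variables in $\C^2$. The result is an $\SU(2)$-invariant polynomial. It is homogeneous of degree $a=n\,k(\{h\},S')$ in $z_h$, and has total degree $b=n\,k(S',H\setminus S)<a$ in the other variables. The polynomials of degree $b$ in those variables have weights at most $b$, so they contain no copy of $V_a$. The invariant is therefore zero. The remaining factors of $F$ do not involve $S'$, so $I_n=0$.
\end{proof}

\begin{lemma}\label{lem:balanced}
The bracket diagram of a spin network $(K,c)$ is balanced if and only if $c$ satisfies the cut inequalities.
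\end{lemma}

\begin{proof}
Suppose the diagram is balanced, and let $e\in\delta(W)$. Let $S$ consist of the half-edges at the vertices of $W$, together with the outer halves of the edges in $\delta(W)\setminus\{e\}$. Then $S$ splits only $e$. Any pair that contributes to $k(\partial S)$ contains one of these outer halves. So
\[
   c(e)\le k(\partial S)\le\sum_{e'\in\delta(W)\setminus\{e\}}c(e').
\]

Conversely, suppose the cut inequalities hold, and let $S$ split only $e$. If $e$ is a circle, the pair $\{e^+,e^-\}$ already contributes $c(e)$ to $k(\partial S)$. Otherwise, let $W$ be the set of vertices that have at least two half-edges in $S$. Call a half-edge at a vertex \emph{exceptional} if $S$ separates it from both of the other half-edges there. A vertex with an exceptional half-edge $g$ has only one, and contributes exactly $c(g)$ to $k(\partial S)$. Hence
\[
   k(\partial S)\ge\sum_{g\text{ exceptional}}c(g).
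\]
If a half of $e$ is exceptional, we are done, so suppose not. A half-edge that is not exceptional lies in $S$ if and only if its vertex lies in $W$. It follows that $e\in\delta(W)$. It follows also that every other edge of $\delta(W)$ has an exceptional half, because $S$ does not split it. The sum above is then at least the right-hand side of \eqref{eq:cut}, which is at least $c(e)$.
\end{proof}

\section{A recurrence for moments}\label{sec:moments}

\subsection{The statement}

Let $Z$ be a smooth, connected, complex projective variety of dimension $N$, and let $D=\bigcup_i D_i$ be a divisor with simple normal crossings. Let $f$ be a rational function on $Z$ with no zeros or poles outside $D$. Let $\omega$ be a non-zero rational $N$-form with no poles outside $D$. Put
\[
   v_i=\ord_{D_i}f,\qquad a_i=1+\ord_{D_i}\omega .
\]
Let $X\subset Z$ be a Zariski-open set on which $f$ and $\omega$ are both regular, and let $\Gamma\in H_N(X(\C);\C)$. We consider the moments
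\[
   m_n=\int_\Gamma f^n\omega,\qquad n\ge0.
\]

\begin{theorem}\label{thm:moments}
Suppose that $a_i>0$ for every $i$ with $v_i>0$. Then there are polynomials $p_0,\dots,p_r\in\C[s]$ such that
\begin{equation}\label{eq:recurrence}
   \sum_{j=0}^r p_j(n)\,m_{n+j}=0\qquad\text{for all }n\ge0,
\end{equation}
and such that $p_0$ is a product of factors $vs+b$ in which $v$ and $b$ are positive integers.
\end{theorem}

We do not assume that $f$ extends to a morphism $Z\to\PP^1$, and we impose no condition on the divisors with $v_i\le0$. This matters in the application. There $\omega$ has double poles, and blowing up the indeterminacy locus of $f$ can create divisors that violate the hypothesis.

\subsection{A module over difference operators}

All sheaves in this section are taken in the Zariski topology. For any integral divisor $B$ supported on $D$, the sheaves $\Omega^p(\log D)(-B)$ are preserved by the exterior derivative and by multiplication by the logarithmic form $df/f$. Introduce a variable $s$, and let $\cC(B)$ be the complex
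\[
   \cC(B)=\Omega^\bullet(\log D)(-B)\otimes_\C\C[s],
   \qquad \nabla=d+s\,\frac{df}{f}\wedge{}.
\]
Put $A=\sum a_iD_i$, so that $\omega$ is a global section of $\Omega^N(\log D)(-A)$. Inside the sheaf of rational $p$-forms, let
\[
   \cF^p=\sum_{j\ge0}f^j\,\Omega^p(\log D)(-A).
\]
Then $\cC=\cF^\bullet\otimes_\C\C[s]$ is also a complex with differential $\nabla$, and it contains $\cC(A)$. Define an operator $T$ on $\cC$ by
\[
   (T\eta)(s)=f\,\eta(s+1).
\]
This operator is injective, it commutes with $\nabla$, and it satisfies $Ts=(s+1)T$. So the hypercohomology group
\[
   L=\HH^N(Z,\cC)
\]
is a left module over the ring
\[
   R=\C\langle s,T\rangle\big/\bigl(Ts-(s+1)T\bigr).
\]
This ring is a skew polynomial ring over $\C[s]$, so it is left Noetherian. The form $\omega$ is a global section of the top term of $\cC$, and defines a class $[\omega]\in L$.

\begin{lemma}\label{lem:functionals}
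There are linear maps $\lambda_n:L\to\C$, for $n\ge0$, with
\[
   \lambda_n(sx)=n\lambda_n(x),\qquad
   \lambda_n(Tx)=\lambda_{n+1}(x),\qquad
   \lambda_n([\omega])=m_n.
\]
\end{lemma}

\begin{proof}
Every component $D_i$ that meets $X$ has $v_i\ge0$ and $a_i\ge1$. So the sections of $\cF^p$ are regular $p$-forms on $X$. For $n\ge0$, the formula
\[
   \epsilon_n(\eta)=f^n\eta(n)
\]
defines a map of complexes from $\cC|_X$ to the de Rham complex $(\Omega_X^\bullet,d)$. It satisfies $\epsilon_n(s\eta)=n\epsilon_n(\eta)$ and $\epsilon_n(T\eta)=\epsilon_{n+1}(\eta)$. Let $\lambda_n$ be the induced map
\[
   L\to\HH^N(X,\Omega^\bullet_X)\to H^N(X(\C);\C),
\]
followed by evaluation on $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:finite}
The $R$-module $L$ is finitely generated.
\end{lemma}

\begin{proof}
Let a variable $t$ act on $\cF^p$ as multiplication by $f$. Then $\cF^p$ is a quasi-coherent sheaf of $\cO_Z[t]$-modules, generated by the coherent sheaf $\Omega^p(\log D)(-A)$. It is therefore the direct image of a coherent sheaf on $Z\times\mathbb{A}^1$. Since the projection $Z\times\mathbb{A}^1\to\mathbb{A}^1$ is projective, each group $H^q(Z,\cF^p)$ is finitely generated over $\C[t]$.

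There is a spectral sequence of $R$-modules converging to $\HH^*(Z,\cC)$, with finitely many non-zero terms
\[
   E_1^{p,q}=H^q(Z,\cF^p)\otimes_\C\C[s].
\]
We have $T(x\otimes1)=tx\otimes1$, so generators of $H^q(Z,\cF^p)$ over $\C[t]$ generate $E_1^{p,q}$ over $R$. The lemma follows because $R$ is Noetherian.
\end{proof}

\subsection{The cokernel of $T$}

The next lemma is the usual observation that the residue of a logarithmic connection acts trivially on cohomology along the divisor; compare \cite[\S2]{EV}.

\begin{lemma}\label{lem:residue}
Let $B=\sum b_jD_j$. For each $i$, some power of $v_is+b_i$ annihilates the hypercohomology of the quotient complex $\cC(B)/\cC(B+D_i)$.
\end{lemma}

\begin{proof}
The quotient is supported on $D_i$. Near a point of $D_i$, choose regular functions $y_1,\dots,y_N$ whose differentials form a basis for $\Omega^1$, such that the components of $D$ through the point are $\{y_1=0\},\dots,\{y_l=0\}$ and $D_i=\{y_1=0\}$. Let $\xi=y_1\,\partial/\partial y_1$. The contraction $\iota_\xi$ preserves both $\cC(B)$ and $\cC(B+D_i)$. By Cartan's formula,
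\[
   \nabla\iota_\xi+\iota_\xi\nabla=\mathcal{L}_\xi+s\,\frac{\xi(f)}{f}.
\]
Locally $f$ is a unit times a monomial in $y_1,\dots,y_l$, so $\xi(f)/f\equiv v_i$ modulo $y_1$. The Lie derivative $\mathcal{L}_\xi$ annihilates the basis
\[
   dy_1/y_1,\ \dots,\ dy_l/y_l,\ dy_{l+1},\ \dots,\ dy_N
\]
of $\Omega^1(\log D)$. It multiplies the monomial generator of $\cO(-B)$ by $b_i$, and it maps $\cO$ into $y_1\cO$. So on the quotient complex, $\nabla\iota_\xi+\iota_\xi\nabla$ is multiplication by $v_is+b_i$.

Thus $v_is+b_i$ annihilates the cohomology sheaves $\mathcal{H}^q$ of the quotient. Each hypercohomology group has a finite filtration whose graded pieces are subquotients of groups $H^p(Z,\mathcal{H}^q)$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:b-function}
Under the hypothesis of Theorem~\ref{thm:moments}, there is a polynomial $\beta(s)$, a product of factors $vs+b$ with $v$ and $b$ positive integers, such that $\beta(s)L\subset TL$.
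\end{lemma}

\begin{proof}
The image of $T$ is the subcomplex $T\cC=(f\cF^\bullet)\otimes\C[s]$. We first identify the quotient by it. Let
\[
   B_+=\sum_{v_i>0}v_iD_i
\]
be the divisor of zeros of $f$. Inside the sheaf of rational functions, we have
\[
   \cO[f]=\cO+f\cO[f],\qquad \cO\cap f\cO[f]=\cO(-B_+).
\]
The first equality is clear. For the second, a section of $f\cO[f]$ vanishes to order at least $v_i$ along each $D_i$ with $v_i>0$. Conversely, a local equation for $B_+$ is the product of $f$ and a local equation for the divisor of poles of $f$. Since $\Omega^p(\log D)(-A)$ is locally free, the inclusion $\cC(A)\subset\cC$ therefore induces an isomorphism
\[
   \cC(A)/\cC(A+B_+)\cong\cC/T\cC
\]
of complexes of $\C[s]$-modules.

Pass from $A$ to $A+B_+$ by adding one component at a time. This filters the left-hand side by complexes $\cC(B)/\cC(B+D_i)$ in which $v_i>0$ and $b_i\ge a_i$. By hypothesis, $a_i>0$. Lemma~\ref{lem:residue} and the long exact sequences of the filtration now give a polynomial $\beta(s)$ of the required form that annihilates $\HH^N(Z,\cC/T\cC)$. Finally, in the exact sequence
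\[
   L\xrightarrow{\ T\ }L\longrightarrow\HH^N(Z,\cC/T\cC),
\]
the second map is $\C[s]$-linear. Hence $\beta(s)L\subset TL$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moments}}

The last lemma relates $[\omega]$ to classes of other forms. To obtain a relation involving only the forms $f^j\omega$, we use an Artin--Rees argument. Let $L'=R[\omega]$ be the submodule generated by $[\omega]$, and put
\[
   L_j=\{\,x\in L\mid T^jx\in L'\,\}.
\]
Because $T^js=(s+j)T^j$, each $L_j$ is an $R$-submodule. These submodules increase with $j$. By Lemma~\ref{lem:finite}, there is an $l$ with $L_{l+1}=L_l$. If $T^{l+1}x\in L'$, it follows that $T^lx\in L'$. So
\begin{equation}\label{eq:AR}
   L'\cap T^{l+1}L\subset TL'.
\end{equation}

By Lemma~\ref{lem:b-function},
\[
   \beta(s+j)\,T^jL=T^j\beta(s)L\subset T^{j+1}L.
\]
The polynomial $p_0(s)=\beta(s)\beta(s+1)\cdots\beta(s+l)$ therefore maps $L$ into $T^{l+1}L$. It is again a product of factors $vs+b$ with $v$ and $b$ positive integers. By \eqref{eq:AR},
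\[
   p_0(s)[\omega]\in TL'=\sum_{j\ge1}\C[s]\,T^j[\omega].
\]
So there is a relation $\sum_{j=0}^rp_j(s)T^j[\omega]=0$ in $L$. Applying the map $\lambda_n$ of Lemma~\ref{lem:functionals} gives \eqref{eq:recurrence}. \qed

\begin{remark}
The theorem of \cite{DvdK} is the case in which $X$ is an algebraic torus, $\omega$ is the invariant form, and $\Gamma$ is the compact torus. On any normal-crossings model, a divisor along which this $\omega$ has a pole defines a monomial valuation. The value of a Laurent polynomial $f$ at such a valuation is the minimum of a linear function on its Newton polytope. That minimum is at most $0$ if the polytope contains the origin.
\end{remark}

\section{Proof of non-vanishing, Theorem~\ref{thm:general}}\label{sec:proof}

\subsection{Passing to a period}

Fix a bracket diagram, and let $N=|H|=2|E|$. Regard $z_h$ as homogeneous coordinates on the factor of $(\PP^1)^H$ indexed by $h$, and let $x_h$ be the corresponding affine coordinate. Put
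\[
   f=\frac{F}{\prod_e[z_{e^+},z_{e^-}]^{c(e)}},
   \qquad
   \omega=\bigwedge_e\frac{dx_{e^+}\wedge dx_{e^-}}{(x_{e^+}-x_{e^-})^2}.
\]
The expression for $f$ has degree zero in each $z_h$, so it is a rational function on $(\PP^1)^H$. Its zeros and poles lie on the diagonals $x_h=x_{h'}$. The form $\omega$ is invariant under the diagonal action of $\mathrm{PGL}_2(\C)$. It has a double pole along each diagonal $x_{e^+}=x_{e^-}$, and no other zeros or poles. Both are regular on
\[
   X_0=\{\,x\in(\PP^1)^H\mid x_{e^+}\neq x_{e^-}\text{ for all }e\,\}.
\]

Let $\Gamma_0\subset X_0$ be the product of $2$-spheres defined by the equations $x_{e^-}=-1/\bar x_{e^+}$. It is the image of $(S^3)^E$ under the substitution in \eqref{eq:I}. Since $[z,Jz]=1$ on $S^3$, the function $f$ pulls back to the integrand $F$. On the sphere $y=-1/\bar x$, we have
\[
   \frac{dx\wedge dy}{(x-y)^2}=\frac{dx\wedge d\bar x}{(1+|x|^2)^2},
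\]
which is a non-zero multiple of the invariant area form. So there is a non-zero constant $\kappa$ with
\begin{equation}\label{eq:period}
   I_n=\kappa\int_{\Gamma_0}f^n\omega\qquad\text{for all }n\ge0.
\end{equation}

\subsection{The boundary of the configuration space}

We use the following facts about the compactification of Fulton and MacPherson \cite{FM}. There is a smooth projective variety $Z$ with a birational morphism $\pi:Z\to(\PP^1)^H$ that is an isomorphism over the locus of configurations of distinct points. The complement of that locus in $Z$ is a divisor $D$ with simple normal crossings. It has one component $D_S$ for each subset $S\subset H$ with $|S|\ge2$. Near a general point of $D_S$, the map $\pi$ is the blow-up of the diagonal on which the points indexed by $S$ coincide. (When $|S|=2$, this blow-up is an isomorphism.)

Near such a point, choose distinct $h_0,h_1\in S$ and write
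\[
   x_h=u+t\,y_h\quad(h\in S),\qquad y_{h_0}=0,\quad y_{h_1}=1.
\]
Local coordinates on $Z$ are $u$, $t$, the remaining $y_h$, and the $x_h$ with $h\notin S$. The divisor $D_S$ is $\{t=0\}$. The function $x_h-x_{h'}$ has order $1$ along $D_S$ if $h$ and $h'$ both lie in $S$, and has order $0$ otherwise. The form $\bigwedge_h dx_h$ has order $|S|-2$.

We continue to write $f$ and $\omega$ for the pull-backs to $Z$. Let $\sigma(S)$ be the set of edges that $S$ splits.

\begin{lemma}\label{lem:orders}
The numbers $a_S=1+\ord_{D_S}\omega$ and $v_S=\ord_{D_S}f$ are given by
\[
   a_S=|\sigma(S)|-1,\qquad
   2v_S=\sum_{e\in\sigma(S)}c(e)-k(\partial S).
\]
\end{lemma}

\begin{proof}
Let $E(S)$ be the set of edges with both halves in $S$. Then $|S|=2|E(S)|+|\sigma(S)|$, and so
\[
   a_S=1+(|S|-2)-2|E(S)|=|\sigma(S)|-1.
\]
Let $k(S)$ be the sum of $k(h,h')$ over the unordered pairs contained in $S$. Then
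\[
   v_S=k(S)-\sum_{e\in E(S)}c(e).
\]
The formula for $v_S$ follows on computing $\sum_{h\in S}c(h)$ in two ways:
\[
   2k(S)+k(\partial S)=2\sum_{e\in E(S)}c(e)+\sum_{e\in\sigma(S)}c(e).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:diagram}
For a balanced bracket diagram, there are polynomials $p_0,\dots,p_r$ in $\Q[s]$ such that
\[
   \sum_{j=0}^rp_j(n)\,I_{n+j}=0\qquad\text{for all }n\ge0,
\]
and such that $p_0$ is a product of factors $vs+b$ with $v$ and $b$ positive integers. Any $r$ consecutive positive integers include an $n$ with $I_n\ne0$.
\end{theorem}

\begin{proof}
If $S$ splits no edge, then $2v_S=-k(\partial S)\le0$. If $S$ splits just one edge $e$, then $2v_S=c(e)-k(\partial S)$, which is at most $0$ because the diagram is balanced. So $v_S>0$ implies $|\sigma(S)|\ge2$, that is, $a_S>0$. This is the hypothesis of Theorem~\ref{thm:moments}.

Put $X=\pi^{-1}(X_0)$. The function $f$ and the form $\omega$ are regular on $X$, being pulled back from $X_0$. The map $\pi:X\to X_0$ is a proper map of degree $1$ between oriented manifolds, so it is surjective on homology. Choose $\Gamma\in H_N(X(\C);\C)$ with $\pi_*\Gamma=\kappa[\Gamma_0]$. By \eqref{eq:period}, the moments $m_n$ are equal to $I_n$, and Theorem~\ref{thm:moments} supplies the recurrence. The numbers $I_n$ and the coefficients of $p_0$ are rational. We can therefore make the other $p_j$ rational by applying a $\Q$-linear retraction $\C\to\Q$ to their coefficients.

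We have $p_0(n)\ne0$ for all $n\ge0$. Since $I_0=1$, it follows that $r\ge1$. If $I_{n+1}=\dots=I_{n+r}=0$ for some $n\ge0$, then the recurrence gives $I_n=0$. Repeating this step, we reach $I_0=0$, a contradiction.
\end{proof}

\subsection{The density of the zeros}

For part (d) of Theorem~\ref{thm:general} we need a fact about recurrent sequences. The use of Szemer\'edi's theorem for this purpose is due to B\'ezivin \cite{Bezivin} and Methfessel \cite{Methfessel}. We include a proof of the version that we need.

\begin{lemma}\label{lem:density}
Let $(m_n)$ be a complex sequence satisfying a non-trivial linear recurrence with polynomial coefficients. Suppose that none of the sequences $(m_{qn})$, for $q\ge1$, is eventually zero. Then there is a $q$ for which $\{\,n\mid m_{qn}=0\,\}$ has density zero.
\end{lemma}

\begin{proof}
Identify two sequences if they agree for large $n$. The resulting germs form a vector space over $\C(n)$. For a sequence $u$, let $d(u)$ be the dimension of the span of its shifts $n\mapsto u_{n+j}$, for $j\ge0$. Then $d(u)$ is finite exactly when $u$ satisfies a recurrence, and is zero exactly when $u$ is eventually zero.

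If $d=d(u)$ is finite and positive, then the first $d$ shifts are a basis for this span. So the column vector $U_n=(u_n,\dots,u_{n+d-1})$ satisfies
\[
   U_{n+1}=M(n)U_n\quad\text{for large $n$},
\]
for some matrix $M$ over $\C(n)$. This matrix is invertible, because the shift takes independent germs to independent germs. For any $q\ge1$, all the germs $n\mapsto u_{qn+j}$ lie in the span $W_q$ of the entries of $U_{qn}$. Hence each such subsequence $u'$ has
\[
   d(u')\le\dim W_q\le d.
\]

Among the sequences $(m_{qn})$, let $u$ be one for which $d=d(u)$ is least. Then $1\le d<\infty$. Suppose the zeros of $u$ have positive upper density. There is then an $\epsilon>0$ such that, for every $\ell$, infinitely many disjoint intervals of length $\ell$ each contain at least $\epsilon\ell$ zeros. By Szemer\'edi's theorem \cite{Szemeredi}, we can fix $\ell$ so large that each of these intervals contains a $d$-term arithmetic progression of zeros. Infinitely many of these progressions have the same common difference $q$ and lie in the same residue class $j$ modulo $q$.

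The sequence $u'_n=u_{qn+j}$ thus has runs of $d$ zeros arbitrarily far out. Since $d(u')\le d$, it is eventually zero. But $u'_n$ is the product of $U_{qn}$ and the first row of the invertible matrix $M(qn+j-1)\cdots M(qn)$. The entries of $U_{qn}$ are therefore dependent, and $\dim W_q<d$. So the sequence $(u_{qn})$ contradicts the choice of $u$.
\end{proof}

\subsection{Completion of the proof}

We may assume that $K$ is non-empty. By \eqref{eq:ev-I}, the evaluation $\ev{K,nc}$ is zero if and only if $I_n$ is zero. Lemmas~\ref{lem:necessary} and~\ref{lem:balanced} show that (b) implies (a). Lemma~\ref{lem:balanced} and Theorem~\ref{thm:diagram} show that (a) implies (c).

If $c$ satisfies the cut inequalities, then so does $qc$ for every $q\ge1$. Applying (c) to $qc$, we see that none of the sequences $(I_{qn})$ is eventually zero. So (a) implies (d), by Theorem~\ref{thm:diagram} and Lemma~\ref{lem:density}. Each of (c) and (d) clearly implies (b). This completes the proof of Theorem~\ref{thm:general}, and with it the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:radius}. \qed

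\section{Knotted webs, sums of circuits and other topics}\label{sec:further}

\subsection{Knotted webs at roots of unity}

Let $K$ now be a framed web in $\R^3$. Placing Jones--Wenzl projectors on the edges and taking the Kauffman bracket defines the quantum evaluation $\ev{K,c}_A$, a rational function of a variable $A$; see \cite{KL}. We use two standard properties. First, if $M$ is the largest label, then $\ev{K,c}_A$ belongs to the ring
\[
   \Lambda_M=\Z\bigl[A^{\pm1},[2]^{-1},\dots,[M]^{-1}\bigr],
   \qquad [j]=\frac{A^{2j}-A^{-2j}}{A^2-A^{-2}}.
\]
Second, its value at $A=-1$ is $\pm\ev{K,c}$, whatever the embedding.

It follows at once from Theorem~\ref{thm:general} that, when the cut inequalities hold, infinitely many of the rational functions $\ev{K,nc}_A$ are non-zero. The form of $p_0$ gives more: we may let $A$ be a root of unity and let the labels grow in proportion to its order.

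\begin{theorem}\label{thm:roots}
Let $K\subset\R^3$ be a framed web, and let $c$ be an admissible labeling that satisfies the cut inequalities. Then there are an integer $r$ and a number $\epsilon>0$ with the following property. For every sufficiently large prime $p$ and every primitive $p$-th root of unity $\zeta$, any $r$ consecutive integers in $[1,\epsilon p]$ include an $n$ for which $\ev{K,nc}_A$ is defined and non-zero at $A=-\zeta$.
\end{theorem}

\begin{proof}
Take the recurrence from Theorem~\ref{thm:diagram}. Choose $\epsilon$ so that $\epsilon c(e)<1/2$ for every edge $e$, and $\epsilon v<1/2$ for every factor $vs+b$ of $p_0$. Let $p$ be a large prime. Then the coefficients of all the $p_j$ lie in the localization $\Z_{(p)}$. For $0\le n\le\epsilon p$, the positive integers $vn+b$ and $nc(e)+1$ are less than $p$. So $p_0(n)$ is a unit in $\Z_{(p)}$, and \eqref{eq:monomial} shows that $I_n\in\Z_{(p)}$.

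The downward induction in the proof of Theorem~\ref{thm:diagram} can now be carried out modulo $p$. It shows that any $r$ consecutive integers in $[1,\epsilon p]$ include an $n$ for which $I_n$ is a unit in $\Z_{(p)}$. By \eqref{eq:ev-I}, the evaluation $\ev{K,nc}$ is a unit too.

The largest label $M$ of $nc$ is less than $p$. So the substitution $A=-\zeta$ maps $\Lambda_M$ to the localization of $\Z[\zeta]$ at the prime $(1-\zeta)$. Modulo that prime, the value of $\ev{K,nc}_A$ at $-\zeta$ is equal to $\pm\ev{K,nc}$ modulo $p$, which is non-zero.
\end{proof}

\subsection{Sums of circuits}\label{sec:circuits}

Westbury \cite{Westbury} proved that, for a planar web without circle components, the standard evaluations have the generating function
\[
   \sum_c\ev{K,c}^S\,x^c=P(x)^{-2},\qquad P(x)=\sum_C\prod_{e\in C}x_e,
\]
where $C$ runs over all disjoint unions of circuits, including the empty one. For a general web, the generating function is a finite linear combination of series of this form, with signs attached to the non-constant terms of $P$; see \cite{GV}. So $\ev{K,c}$ can be non-zero only if $c$ is a sum of indicator functions of circuits.

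Theorem~\ref{thm:general} therefore implies that a labeling satisfying the cut inequalities has a positive multiple that is a sum of circuits. This is the trivalent case of Seymour's theorem \cite{Seymour}, which we did not use. Seymour's theorem says that the expansion of $\ev{K,nc}$ from the generating function has at least one term for some $n$. Theorem~\ref{thm:general} says in addition that the terms do not cancel for every $n$.

\subsection{Questions}

The integer $r$ comes from an ascending chain condition, and the argument gives no bound for it. Nor does the argument make any use of planarity, which a proof of non-vanishing in spin $1$ would have to do.

\begin{question}
How large, in terms of the number of vertices, can the least $n\ge1$ with $\ev{K,2n}\ne0$ be for a bridgeless web?
\end{question}

For planar webs the answer is $1$, by the four-color theorem. The example of $K_{3,3}$ shows that symmetry can force the evaluation to vanish in all odd spins. We know of no such mechanism in even spins.

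\begin{question}
For the constant labeling $c=2$ on a bridgeless web, can one always take $q=2$ in Theorem~\ref{thm:general}(d)?
\end{question}

Finally, our proof examines the period only near $f=0$. The volume conjecture concerns the critical points of $f$ at which $|f|$ is largest on $\Gamma_0$, and it requires that their contributions do not all cancel. Theorem~\ref{thm:general} does not exclude that cancellation.

\end{document}
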